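\documentclass[11pt]{amsart}

\usepackage{amsmath, amssymb, amsfonts, amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Question}[Theorem]{Question}

\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Notation}[Theorem]{Notation}

\def\hdeg{\operatorname{hdeg}}
\def\Ext{\operatorname{Ext}}
\def\Hom{\operatorname{Hom}}
\def\Sym{\operatorname{Sym}}
\def\Pic{\operatorname{Pic}}
\def\tors{\operatorname{tors}}
\def\mm{{\mathfrak m}}
\def\nn{{\mathfrak n}}
\def\pp{{\mathfrak p}}
\def\qq{{\mathfrak q}}
\def\cc{{\mathfrak c}}
\def\OO{{\mathcal O}}
\def\LL{{\mathcal L}}
\def\PP{{\mathbb P}}
\def\ZZ{{\mathbb Z}}
\def\NN{{\mathbb N}}

\begin{document}

\title[Homological degrees of powers of ideals]{Homological degrees and local cohomology of powers of ideals}
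\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(R,\mm)$ be a complete regular local ring of large dimension and of any characteristic, zero included. Given an arbitrary function $\psi:\NN\to\NN$, we construct an ideal $I$ such that $H^7_\mm(R/I^n)$ has finite length for every $n$, but is not killed by $\mm^{\psi(n)}$ for infinitely many $n$. So the homological degree of $R/I^n$ obeys no general bound in $n$, and the question of Dao and Monta\~no on the growth of local cohomology of powers has a negative answer for local rings. The ideal is built from the automorphisms of an explicit surface in $\PP^1\times\PP^1\times\PP^1$.
\end{abstract}

\maketitle

\section{Introduction}

Let $(R,\mm)$ be a Noetherian local ring of dimension $d$ and $I$ an ideal. When $I$ is $\mm$-primary, the length of $R/I^n$ is eventually a polynomial of degree $d$. For other ideals this length is infinite, and one measures $R/I^n$ by its local cohomology, or by an invariant that collects all of it, such as the homological degree $\hdeg(R/I^n)$ of Vasconcelos \cite{V}.

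The module $H^0_\mm(R/I^n)$ is well behaved. By a theorem of Swanson \cite{S} it is killed by $\mm^{cn}$ for a constant $c$, and its length is $O(n^d)$. Cutkosky, H\`a, Srinivasan and Theodorescu \cite{CHST} proved that $\ell(H^0_\mm(R/I^n))/n^d$ converges for homogeneous ideals in characteristic zero, and that the limit can be irrational. Cutkosky \cite{C} extended the convergence to all analytically unramified local rings. For the higher local cohomology modules, Dao and Monta\~no \cite{DM} took up the following problem.

\begin{Question}\label{question}
Suppose that $H^i_\mm(R/I^n)$ has finite length for all $n\gg0$. Is
$$\limsup_{n\to\infty}\frac{\ell(H^i_\mm(R/I^n))}{n^d}$$
finite? Does the limit exist?
\end{Question}

They obtained the finiteness for several classes of homogeneous ideals in polynomial rings. Among these are monomial ideals and, by a vanishing theorem from \cite{BBLSZ}, ideals of smooth projective varieties in characteristic zero. A weaker bound holds for every homogeneous ideal of a polynomial ring. Indeed, the regularity of $I^n$ is eventually linear \cite{CHT}, and Chardin, Ha and Hoa \cite{CHH} bounded the homological degree by a polynomial in the regularity. Hence $\hdeg(R/I^n)$ is bounded by a polynomial in $n$ in the graded case.

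One might expect at least this weaker bound to survive in a power series ring. Our main result says that no bound survives.

\begin{Theorem}\label{main}
For every $i\ge7$ there is an integer $d_i$ with the following property. Let $(R,\mm)$ be a complete Cohen-Macaulay local domain of dimension at least $d_i$, and let $\psi:\NN\to\NN$ be any function. Then there is an ideal $I$ of $R$ such that
\begin{enumerate}
\item $H^i_\mm(R/I^n)$ has finite length for every $n\ge1$;
\item for infinitely many $n$ we have $\mm^{\psi(n)}H^i_\mm(R/I^n)\neq0$ and
$$\hdeg(R/I^n)\ \ge\ \ell(H^i_\mm(R/I^n))\ >\ \psi(n).$$
\end{enumerate}
\end{Theorem}

Taking $\psi(n)=2^n$, we see that the upper limit in Question \ref{question} can be infinite, already in $\mathbb C[[X_1,\ldots,X_d]]$. The theorem also shows that Swanson's bound has no analogue for higher local cohomology. Our ideals are not homogeneous, and we do not settle the graded form of Question \ref{question}.

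Here is the idea of the proof. Let $V$ be a complete discrete valuation ring. We write down a surface $S$ with a large group $\Gamma$ of automorphisms and fix a point $\gamma\in S(V)$. For infinitely many involutions $\tau\in\Gamma$ there is a line bundle that fails to separate $\gamma$ from $\tau\gamma$. If $\gamma'$ is a perturbation of $\tau\gamma$ of order $\nu$, this line bundle acquires cohomology of length at least $\nu$, and we may choose $\nu$ after the line bundle. The group $\Gamma$ contains a free group whose action on the jets at certain fixed points is nilpotent. So some of its elements are arbitrarily close to the identity there, and a single $\gamma'$ can be an extremely small perturbation of infinitely many points $\tau\gamma$ at once. Finally, we make the cohomology of all these line bundles appear in the local cohomology of the powers of one ideal.

Several ingredients have precedents. Gignac \cite{G} used formal curves that are abnormally well approximated to disprove a conjecture of Arnold on local intersection multiplicities. The automorphisms of $(2,2,2)$-surfaces are studied in \cite{CO}, and their finite orbits in \cite{CD}. Geometry was converted into unexpected behavior of local cohomology in \cite{CHST, CCHS}. Lemma \ref{realization} elaborates on the familiar equality $(u^4,u^3v,uv^3,v^4)^2=(u,v)^8$; ideals of this kind were used to prescribe depth functions in \cite{HNTT}.

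Section 2 contains two algebraic lemmas. In Section 3 we construct the surface and the points $\gamma,\gamma'$. Theorem \ref{main} is proved in Section 4.

\section{Preliminaries}

In the whole paper $V$ is a complete discrete valuation ring with uniformizer $t$ and fraction field $K$. We write $\tors(M)$ for the torsion submodule of a $V$-module $M$.

\begin{Definition}[\cite{V}]
Let $(R,\mm)$ be a quotient of a Gorenstein local ring $Q$ of dimension $q$, and $M$ a finitely generated $R$-module of dimension $s$. The {\it homological degree} of $M$ is $\ell(M)$ if $s\le0$. Otherwise it is
$$\hdeg(M)=e(M)+\sum_{l=0}^{s-1}\binom{s-1}{l}\hdeg\big(\Ext_Q^{q-l}(M,Q)\big).$$
\end{Definition}

\begin{Remark}\label{hdeg bound}
If $i<\dim M$ and $H^i_\mm(M)$ has finite length, then local duality gives $\hdeg(M)\ge\ell(H^i_\mm(M))$.
\end{Remark}

The first lemma computes local cohomology from sheaf cohomology.

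\begin{Lemma}\label{sheaf to local}
Let $B=V[X_0,\ldots,X_N]$ and $\nn=(t,X_0,\ldots,X_N)$. Let $M$ be a finitely generated graded $B$-module with associated sheaf $\mathcal M$ on $\PP^N_V$, and let $i\ge3$. If $H^{i-2}(\mathcal M(e))$ is a torsion $V$-module for every $e\in\ZZ$, then
$$H^i_\nn(M)\cong\bigoplus_{e\in\ZZ}\tors H^{i-1}(\mathcal M(e)).$$
\end{Lemma}

\begin{proof}
Put $B_+=(X_0,\ldots,X_N)$. There is an exact sequence
$$0\longrightarrow H^1_{(t)}\big(H^{i-1}_{B_+}(M)\big)\longrightarrow H^i_\nn(M)\longrightarrow H^0_{(t)}\big(H^i_{B_+}(M)\big)\longrightarrow0,$$
and $H^{l+1}_{B_+}(M)=\bigoplus_eH^l(\mathcal M(e))$ for $l\ge1$. The left term vanishes because $H^{i-1}_{B_+}(M)$ is $t$-power torsion.
\end{proof}

The second lemma places prescribed modules inside the powers of an ideal of a polynomial ring. It is important that nothing else appears, apart from free modules.

\begin{Lemma}\label{realization}
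Let $B$ be a Noetherian ring and $F,G$ finitely generated $B$-modules, with $G$ generated by $r\ge1$ elements. Put $A=B[T_1,\ldots,T_r,u,v]$. There is an ideal $I\subseteq(T_1,\ldots,T_r,u,v)$ of $A$ such that for every $n\ge1$ we have an isomorphism of $B$-modules
$$A/I^n\ \cong\ B^{\alpha_n}\oplus F^{\beta_n}\oplus\big(F\otimes_B\Sym_B^{2n-1}G\big)$$
with integers $\alpha_n\ge1$ and $\beta_n\ge0$.
\end{Lemma}

\begin{proof}
Let $P=B[T_1,\ldots,T_r]$, graded by the degree in $T$. Choose $g\ge1$ generators of $F$. Then $F\otimes_B\Sym_BG=P^g/L$, where the submodule $L$ is generated by its components $L_0$ and $L_1$, and $B^g/L_0=F$.

Put $h=3g+1$ and $O=\{0,\ldots,g\}\cup\{2g+1,\ldots,h\}$. Then $O+O=\{0,\ldots,2h\}$. We identify $P^g$ with the $P$-span of the monomials $u^lv^{h-l}$ with $g<l\le2g$, so that $L\subseteq A$. Set
$$\qq=(u,v)^h,\qquad \pp=(u^lv^{h-l}\mid l\in O)+LA+(u,v)^{h+1},\qquad I=\pp+(T)^2 .$$
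We have $\pp\subseteq\qq$, and $\pp^2=\qq^2$ by the choice of $O$. Moreover $\pp\qq=\qq^2$, since $u^h,v^h\in\pp$. Hence $\pp^k=\qq^k$ for all $k\ge2$, and
$$I^n=(T)^{2n}+\pp\,(T)^{2n-2}+\sum_{k=2}^n\qq^k(T)^{2n-2k}.$$
This ideal is homogeneous for the degree in $T$ and for the degree in $u,v$, and $A/I^n$ is a finite $B$-module. In each $(u,v)$-degree other than $h$, the ideal $I^n$ is spanned over $B$ by monomials, so $A/I^n$ is free there. In $(u,v)$-degree $h$, the monomials with $l\in O$ again contribute a free module, and the other ones contribute
$$P^g\big/\big((T)^{2n}P^g+(T)^{2n-2}L\big).$$
This last module is free in the $T$-degrees below $2n-2$ and vanishes in those above $2n-1$. In degree $2n-2$ it is $P^g_{2n-2}/P_{2n-2}L_0=F\otimes_BP_{2n-2}$, a sum of copies of $F$. In degree $2n-1$ the relations are $P_{2n-1}L_0+P_{2n-2}L_1=L_{2n-1}$, so we get $F\otimes_B\Sym^{2n-1}_BG$.
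\end{proof}

\section{Cohomology of line bundles under small perturbations}

Let $W=\PP^1\times\PP^1\times\PP^1$ over $\ZZ$, with affine coordinates $x,y,z$. Let $S\subseteq W$ be the hypersurface defined by the following polynomial, regarded as a form of tridegree $(2,2,2)$:
\begin{align*}
\Phi={}&x(1+y^2)(1+z^2)+y(1+z^2)(1+x^2)+z(1+x^2)(1+y^2)\\
&+xy+yz+zx .
\end{align*}
It is symmetric in $x,y,z$. We denote by $p_1,p_2,p_3:S\to\PP^1\times\PP^1$ the projections that forget $x,y,z$ respectively. The eight sections $\{0,\infty\}^3$ lie on $S$, and we call them the {\it corners}. We write $(a,b,c)$ for the line bundle $\OO_S(a,b,c)$ and use additive notation.

\begin{Lemma}\label{double covers}
Each $p_l$ is finite and flat of degree two. Its covering involution $\sigma_l$ permutes the corners. We have
$$\sigma_3^*(a,b,c)=(a+2c,\ b+2c,\ -c),$$
and the symmetric formulas hold for $\sigma_1,\sigma_2$. The geometric fibers of $S$ over $\ZZ$ are integral.
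\end{Lemma}

\begin{proof}
Write $\Phi=\alpha z^2+\beta z+(\alpha+xy)$, where
$$\alpha=x(1+y^2)+y(1+x^2),\qquad \beta=(1+x^2)(1+y^2)+x+y .$$
As forms of bidegree $(2,2)$, the forms $\alpha$ and $xy$ vanish simultaneously only on $\{0,\infty\}^2$, and $\beta$ is a unit there. So the three coefficients have no common zero, and $p_3$ is finite flat of degree two. The involution $\sigma_3$ is given on functions by $f\mapsto\operatorname{Tr}(f)-f$. The fiber of $p_3$ over a section in $\{0,\infty\}^2$ consists of two disjoint corners, which $\sigma_3$ exchanges.

From the equation of $S$ we get $p_{3*}(0,0,1)=\OO^2$ and an exact sequence
\begin{equation}\label{pushforward}
0\longrightarrow\OO\longrightarrow p_{3*}\OO_S\longrightarrow\OO(-2,-2)\longrightarrow0 .
\end{equation}
Thus the norm of $(0,0,1)$ under $p_3$ is $\OO(2,2)$, which means $(0,0,1)+\sigma_3^*(0,0,1)=(2,2,0)$. Since $\sigma_3$ fixes $(1,0,0)$ and $(0,1,0)$, the formula follows.

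Over an algebraically closed field, a proper factor of $\Phi$ would define a surface that is finite over each of the three copies of $\PP^1\times\PP^1$. Both this factor and its cofactor would then have positive degree in each variable, hence tridegree $(1,1,1)$. But a surface of tridegree $(1,1,1)$ is not finite over $\PP^1\times\PP^1$, because two forms of bidegree $(1,1)$ have a common zero.
\end{proof}

\begin{Notation}
Let $\Gamma=\langle\sigma_1\rangle*\langle\sigma_2\rangle*\langle\sigma_3\rangle$ be the abstract free product, acting on $S$. Put
$$\Lambda=(1,1,0)+2\ZZ^3,\qquad \Lambda^+=\{w^*D'\mid w\in\Gamma,\ D'\in\Lambda,\ D'\ge(0,0,0)\}.$$
By Lemma \ref{double covers}, $\Lambda$ is stable under $\Gamma$. For $D=(1,1,0)+2(e_1,e_2,e_3)$ we set $\|D\|=|e_1|+|e_2|+|e_3|$.
\end{Notation}

\begin{Lemma}\label{dichotomy}
Let $k$ be a field.
\begin{enumerate}
\item $\Gamma$ acts faithfully on $S_k$.
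\item If $D\in\Lambda\setminus\Lambda^+$, then $H^0(S_k,D)=0$.
\item If $D\in\Lambda^+$, then $H^0(S_V,D)$ is a nonzero free $V$-module, and $H^q(S_V,D)=0$ for $q>0$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The intersection form on $S_k$ is $(a,b,c)^2=4(ab+bc+ca)$. It is nondegenerate, so $\ZZ^3\to\Pic(S_k)$ is injective.

(1) Apply a nonempty reduced word to $(1,1,1)$, and let $\sigma_l^*$ be the last letter applied. By induction on the length, the result $(a_1,a_2,a_3)$ satisfies $a_l<0$ and $a_j+a_l>0$ for $j\ne l$. So it differs from $(1,1,1)$.

(2) If $(a,b,c)$ has a nonzero section, then its degree $4(a+b+c)$ with respect to $(1,1,1)$ is nonnegative. If one of $a,b,c$ is negative, the corresponding involution produces another line bundle with a nonzero section and with smaller $a+b+c$. This process must stop, and it stops at a triple with nonnegative entries.

(3) We may assume that $D=(a,b,c)$ with $a,b\ge1$ and $c\ge0$. Then $\OO_W(a,b,c)$ has no higher cohomology, and $\OO_W(a-2,b-2,c-2)$ has none in degrees at least $2$. This gives the vanishing. The bundle $D$ is globally generated and $S_V$ is flat over $V$, so $H^0(S_V,D)$ is nonzero and free.
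\end{proof}

Let $\cc\subseteq\OO_S$ be the ideal of the union of the corners. For $\nu\ge1$, let $\Gamma_\nu$ be the subgroup of $\Gamma$ that acts trivially on the subscheme defined by $\cc^{\nu+1}$.

\begin{Lemma}\label{jets}
The scheme $S$ is smooth over $\ZZ$ along the corners, and $\Gamma_\nu\neq\{1\}$ for every $\nu\ge1$.
\end{Lemma}

\begin{proof}
At each corner take the local coordinates $\xi\in\{x,1/x\}$, $\eta\in\{y,1/y\}$, $\zeta\in\{z,1/z\}$ that vanish there. The equation of $S$ becomes $\xi+\eta+\zeta$ plus terms of order at least two. So $S$ is smooth along the corner, and the conormal module of every corner is identified with
$$(\ZZ\xi\oplus\ZZ\eta\oplus\ZZ\zeta)/(\xi+\eta+\zeta).$$
Each $\sigma_l$ fixes two of the three coordinates, and any two of them generate this module. Under these identifications, therefore, every element of $\Gamma$ acts as the identity. It follows that $\Gamma_1$ is the subgroup fixing all the corners. It has finite index in $\Gamma$, so it contains a nonabelian free group and is not nilpotent. On the other hand $[\Gamma_1,\Gamma_\nu]\subseteq\Gamma_{\nu+1}$, so $\Gamma_1/\Gamma_\nu$ is nilpotent.
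\end{proof}

We give $S(V)=\varprojlim S(V/t^\nu)$ its $t$-adic metric, for which it is complete. Let $o$ be the corner $(0,0,0)$. Since $V$ is uncountable, $tV$ contains two elements that are algebraically independent over the prime field $K_0$ of $K$. The map $p_3$ is \'etale along $o$, so these two elements are the $x$- and $y$-coordinates of a point
$$\gamma\in S(V),\qquad\gamma\equiv o\pmod t .$$
Its generic point maps to the generic point of $S_{K_0}$. By Lemma \ref{dichotomy}(1), the points $w\gamma$ with $w\in\Gamma$ are pairwise distinct. For $w\in\Gamma_1$ put
$$\tau_w=w^{-1}\sigma_3w,\qquad D_w=w^*(1,1,0)\in\Lambda^+ .$$

\begin{Proposition}\label{Liouville}
For every function $\psi:\NN\to\NN$ there is a point $\gamma'\in S(V)$ such that
\begin{enumerate}
\item $\gamma'\equiv\sigma_3o\pmod t$ and $\gamma'\notin\Gamma\gamma$;
\item for infinitely many $n$ there is $w\in\Gamma_1$ with $\|D_w\|\le n$ and
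$$\gamma'\equiv\tau_w\gamma\pmod{t^{\psi(n)+1}}.$$
\end{enumerate}
\end{Proposition}

\begin{proof}
We first show that the set $\Theta=\{\tau_w\gamma\mid w\in\Gamma_1\}$ has no isolated point. Given $w$ and $\nu$, use Lemma \ref{jets} to choose $g\in\Gamma_\nu\setminus\{1\}$. The centralizer of $\tau_w$ in the free product $\Gamma$ is $\{1,\tau_w\}$, and $\tau_w\notin\Gamma_1$. Hence $\tau_{wg}=g^{-1}\tau_wg$ differs from $\tau_w$, and so $\tau_{wg}\gamma\ne\tau_w\gamma$. But $g$ fixes every point of $S(V/t^\nu)$ that reduces to a corner. Therefore $\tau_{wg}\gamma\equiv\tau_w\gamma\pmod{t^\nu}$.

The closure $\overline\Theta$ is thus a nonempty complete metric space without isolated points, and all its points reduce to $\sigma_3o$. For $m\ge1$ and $w\in\Gamma_1$ put $n(m,w)=\max\{m,\|D_w\|\}$, and let
$$U_m=\big\{\delta\in\overline\Theta\ \big|\ \delta\equiv\tau_w\gamma\ (\mathrm{mod}\ t^{\psi(n(m,w))+1})\ \text{ for some }w\in\Gamma_1\big\}.$$
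This set is open in $\overline\Theta$, and it is dense because it contains $\Theta$. The complement of each point of the countable set $\Gamma\gamma$ is also open and dense in $\overline\Theta$. By Baire's theorem there is a point $\gamma'\in\bigcap_mU_m$ outside $\Gamma\gamma$.
\end{proof}

Fix $\psi$ and $\gamma'$ as above. The sections $\gamma,\gamma'$ are disjoint and lie in the smooth locus of $S_V\to\operatorname{Spec}V$. Let $Z$ be their union, and $\widetilde S\to S_V$ the blowing up of $Z$, with exceptional divisor $E$. We put
$$Y=\widetilde S\times_VS_V,\qquad \LL_D=(D-E)\boxtimes D\quad(D\in\Lambda).$$
The second factor of $Y$ serves to remove the contribution of the line bundles without sections. The next theorem is the goal of this section.

\begin{Theorem}\label{surface theorem}
The $V$-module $H^1(Y,\LL_D)$ has finite length for every $D\in\Lambda$. For infinitely many $n$ there is $D\in\Lambda$ with $\|D\|\le n$ and $t^{\psi(n)}H^1(Y,\LL_D)\neq0$.
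\end{Theorem}

\begin{proof}
The derived direct image of $\OO_{\widetilde S}(-E)$ on $S_V$ is the ideal sheaf $\mathcal I_Z$. So the K\"unneth formula gives
$$R\Gamma(Y,\LL_D)=R\Gamma(S_V,\mathcal I_Z\otimes D)\otimes^L_VR\Gamma(S_V,D).$$
Suppose that $D\notin\Lambda^+$. By Lemma \ref{dichotomy}(2), neither of the two $V$-flat sheaves on the right has a nonzero section on the closed fiber. Both factors are then represented by finite free complexes in degrees at least $1$. Hence $H^1(Y,\LL_D)=0$.

Suppose now that $D=w^*D'$ with $w\in\Gamma$ and $D'\in\Lambda$, $D'\ge(0,0,0)$. By Lemma \ref{dichotomy}(3), the module $H^1(Y,\LL_D)$ is a nonzero number of copies of
$$Q_D=H^1(S_V,\mathcal I_Z\otimes D).$$
Transporting by $w$, we identify $Q_D$ with the cokernel of the evaluation map
$$\operatorname{ev}:H^0(S_V,D')\longrightarrow D'|_{w\gamma}\oplus D'|_{w\gamma'}\cong V^2 .$$
Since $\gamma'\notin\Gamma\gamma$, the point $w\gamma'$ is neither $w\gamma$ nor $\sigma_3w\gamma$. So $p_3(w\gamma)\neq p_3(w\gamma')$, and the sections of $(1,1,0)$ separate the two $K$-points $w\gamma$ and $w\gamma'$. The same holds for $D'$, because $D'-(1,1,0)$ is globally generated. Thus $\operatorname{ev}\otimes K$ is surjective, and $Q_D$ has finite length.

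Finally let $n$ and $w$ be as in Proposition \ref{Liouville}(2), and take $D=D_w$ and $\nu=\psi(n)+1$. Then $D'=(1,1,0)$. We have $w\gamma'\equiv\sigma_3w\gamma$ modulo $t^\nu$, and hence
$$p_3(w\gamma')\equiv p_3(w\gamma)\pmod{t^\nu}.$$
By \eqref{pushforward}, every section of $(1,1,0)$ is the pullback under $p_3$ of a section of $\OO(1,1)$. So the two components of $\operatorname{ev}$ agree modulo $t^\nu$, once we identify the two fibers modulo $t^\nu$. Their difference induces a surjection $Q_D\to V/t^\nu$.
\end{proof}

\section{Local cohomology of powers}

We keep the notation of Section 3, and fix $i\ge7$. The scheme $Y$ is projective and flat over $V$, with Gorenstein fibers of pure dimension $4$. Let $\omega$ be its relative dualizing line bundle. We begin by dualizing Theorem \ref{surface theorem}. We also add a factor that shifts the cohomological degree and discards all twists but one.

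Embed $S$ in $\PP^7$ by $(1,1,1)$. Each of $\gamma,\gamma'$ is cut out by seven linear forms, so $\widetilde S$ embeds in $S_V\times\PP^6\times\PP^6$. Therefore $X=Y\times_V\PP^i_V$ is a closed subscheme of $\Pi_V$, where
$$\Pi=\big(W\times\PP^6\times\PP^6\big)\times W\times\PP^i .$$
Let $\Pi\subseteq\PP^N$ be the Segre embedding. Note that $N$ depends only on $i$, and that $N>i$. For $D\in\Lambda$ consider the vector bundle
$$\mathcal F_D=(\omega\otimes\LL_D^{-1})\boxtimes\Omega^{\,i-5}_{\PP^i}$$
on $X$, viewed as a coherent sheaf on $\PP^N_V$. Let $B=V[X_0,\ldots,X_N]$ and $\nn=(t,X_0,\ldots,X_N)$.

\begin{Proposition}\label{one module}
If $M$ is a finitely generated graded $B$-module with associated sheaf $\mathcal F_D$, then $H^i_\nn(M)\cong H^1(Y,\LL_D)$ as $V$-modules.
\end{Proposition}

\begin{proof}
Put $j=i-5\ge2$. The cohomology of $\Omega^j_{\PP^i}(e)$ is free over $V$. For $e\neq0$ it lives in degree $0$ or in degree $i$, and for $e=0$ it is $V$, in degree $j$. Coherent sheaves on $Y$ have cohomology only in degrees $0,\ldots,4$, and $4<i-2<i-1<i$. By the K\"unneth formula,
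$$H^{i-2}(\mathcal F_D(e))=H^{i-1}(\mathcal F_D(e))=0\quad\text{for }e\ne0,$$
while
$$H^{i-2}(\mathcal F_D)=H^3(Y,\omega\otimes\LL_D^{-1}),\qquad H^{i-1}(\mathcal F_D)=H^4(Y,\omega\otimes\LL_D^{-1}).$$
Grothendieck duality over $V$ gives exact sequences
$$0\to\Ext^1_V\big(H^{5-q}(Y,\LL_D),V\big)\to H^q(Y,\omega\otimes\LL_D^{-1})\to\Hom_V\big(H^{4-q}(Y,\LL_D),V\big)\to0 .$$
By Theorem \ref{surface theorem}, $H^1(Y,\LL_D)$ has finite length. The case $q=3$ then shows that $H^{i-2}(\mathcal F_D)$ is torsion. The case $q=4$ shows that
$$\tors H^{i-1}(\mathcal F_D)=\Ext^1_V\big(H^1(Y,\LL_D),V\big)\cong H^1(Y,\LL_D).$$
Now apply Lemma \ref{sheaf to local}.
\end{proof}

We are ready to prove the main result.

\begin{proof}[Proof of Theorem \ref{main}]
Let $\epsilon_1,\epsilon_2,\epsilon_3$ be the standard basis of $\ZZ^3$. For $l=1,2,3$, let $\mathcal G_l^{\pm}$ be the line bundle on $\Pi$ that is $\OO_W(\mp2\epsilon_l)$ on each of the two factors $W$ and trivial on the other factors. Then
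\begin{equation}\label{shift}
\mathcal F_D\otimes\mathcal G_l^{\pm}\cong\mathcal F_{D\pm2\epsilon_l}.
\end{equation}
Choose finitely generated graded $\ZZ[X_0,\ldots,X_N]$-modules with associated sheaves $\mathcal G_l^\pm$, and let $G_l^\pm$ be their base changes to $B$. The module
$$G=B\oplus\bigoplus_{l=1}^3\big(G_l^+\oplus G_l^-\big)$$
is generated by $r_0$ elements, where $r_0$ depends only on $i$. We shall show that $d_i=N+r_0+4$ has the required property.

Let $R$ be a complete Cohen-Macaulay local domain of dimension $d\ge d_i$, and put $r=d-N-4\ge r_0$. By Cohen's structure theorem, $R$ is finite over a power series ring
$$R_0=V[[X_0,\ldots,X_N,T_1,\ldots,T_r,u,v]],$$
where $V$ is a complete discrete valuation ring; in equal characteristic $V=k[[t]]$. Since $R$ is Cohen-Macaulay, it is free over $R_0$. We carry out the constructions above for this $V$ and the given $\psi$.

Let $F$ be a finitely generated graded $B$-module with associated sheaf $\mathcal F_{(1,1,0)}$. Let $I_0\subseteq A=B[T_1,\ldots,T_r,u,v]$ be the ideal that Lemma \ref{realization} attaches to $F$ and $G$, and put $I=I_0R$.

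\vskip 0.2cm
\noindent{\bf Claim.} For every $n\ge1$, the $V$-module $H^i_\nn(A/I_0^n)$ is a finite direct sum of modules $H^1(Y,\LL_D)$ with $D\in\Lambda$. Every $D$ with $\|D\|\le2n-1$ occurs.

\begin{proof}[Proof of the Claim]
We go through the summands in Lemma \ref{realization}. The free summand contributes nothing, because $B_\nn$ is regular of dimension $N+2>i$. Each copy of $F$ contributes $H^1(Y,\LL_{(1,1,0)})$ by Proposition \ref{one module}. The summand $F\otimes_B\Sym^{2n-1}G$ is the direct sum of the graded modules
$$F\otimes_B\bigotimes_{l=1}^3\Big(\Sym^{a_l^+}G_l^+\otimes_B\Sym^{a_l^-}G_l^-\Big),\qquad\sum_{l=1}^3(a_l^++a_l^-)\le2n-1 .$$
By \eqref{shift}, such a module has associated sheaf $\mathcal F_D$ with
$$D=(1,1,0)+2\sum_{l=1}^3(a_l^+-a_l^-)\epsilon_l .$$
So Proposition \ref{one module} applies to it, and all $D$ with $\|D\|\le2n-1$ arise in this way.
\end{proof}

The variables $T_1,\ldots,T_r,u,v$ are nilpotent in $A/I_0^n$, and local cohomology at a maximal ideal is not changed by completion. As $R$ is finite and free over $R_0$, we obtain an isomorphism of $V$-modules
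$$H^i_\mm(R/I^n)\cong H^i_\nn(A/I_0^n)^{\oplus\rho},$$
where $\rho\ge1$ is the rank of $R$ over $R_0$. By the Claim and Theorem \ref{surface theorem}, this module has finite length for every $n$, and for infinitely many $n$ it is not killed by $t^{\psi(n)}$. For these $n$ it is not killed by $\mm^{\psi(n)}$, so its length over $R$ exceeds $\psi(n)$. Finally $\dim R/I^n=N+2>i$, and Remark \ref{hdeg bound} gives $\hdeg(R/I^n)\ge\ell(H^i_\mm(R/I^n))$. This finishes the proof.
\end{proof}

\begin{Remark}
The function $\psi$ enters the construction only through the point $\gamma'$. The surface $S$, the module $G$ and the number of variables are the same for all $\psi$ and all $V$. We have made no attempt to minimize $d_i$.
\end{Remark}

Our method leaves two cases open.

\begin{Question}
Does Theorem \ref{main} hold for $1\le i\le6$? Can $\hdeg(R/I^n)$ grow faster than every polynomial when $I$ is an ideal in a ring of convergent power series over $\mathbb C$?
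\end{Question}

\end{document}
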